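\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Uniformly Positive Entropy by Counting]
      {Uniformly Positive Entropy\\ on Spaces of Measures: A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B40; Secondary 05D05, 28A33.}
\keywords{Uniformly positive entropy, induced systems, probability measures,
          independence sets.}

\begin{abstract}
Bernardes, Darji and Vermersch showed that uniformly positive entropy passes
in both directions between a topological dynamical system and the system it
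induces on Borel probability measures, or on empirical measures of any fixed
size. We give a short proof of their theorem from the definition of entropy.
It consists of one induction, two averages and the binomial theorem, and it
assumes no result from local entropy theory, extremal set theory or the
geometry of Banach spaces.
\end{abstract}

\maketitle


\section{Introduction}

Local entropy theory asks which open covers of a dynamical system detect its
entropy. It began with the work of Blanchard \cite{Bla92} on systems with
{\em uniformly positive entropy} (UPE), for which every cover by two non-dense
open sets does so. A recent account is the survey of Garc\'ia-Ramos and Li
\cite{GRL}. The purpose of this note is to show that one of the applications
of the theory, together with everything it depends on, can be proved by a few
elementary counts.

Throughout, a {\em topological dynamical system} (TDS) is a pair $(X,T)$ in
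which $T$ maps a nonempty compact metric space $X$ continuously onto itself.
The Borel probability measures on $X$ form a space $\cM(X)$ that is compact
and metrizable in the weak$^*$ topology, and the push-forward
$\wt{T}\mu := \mu \circ T^{-1}$ makes it a TDS.

The comparison of $(X,T)$ with $(\cM(X),\wt{T})$ goes back to Bauer and
Sigmund \cite{BS75}. Glasner and Weiss \cite{GW95} proved that zero entropy
passes from the first system to the second. Bernardes, Darji and Vermersch
\cite[Theorem~4]{BDV} proved that either both systems have UPE or neither
does, and that the same holds for the spaces $\cM_n(X)$ of empirical measures.
This is Theorem~\ref{main} below. Their proof quotes three substantial
results: the description of UPE by independence sets, due to Huang and Ye
\cite{HY06} and proved combinatorially by Kerr and Li \cite{KL07}; Glasner's
theorem that finite products of UPE systems have UPE \cite{Gla97}; and an
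estimate for linear maps from $\ell_1^k$ to $\ell_\infty^m$
\cite[Proposition~2.1]{GW95}.

Two later generalizations provide other proofs. Liu and Wei \cite{LW} treated
relative UPE for actions of amenable groups, and Li and Liu \cite{LL}
determined the IE-tuples of $\cM(X)$ from those of $X$. Both papers build on
the Kerr--Li theory and on a product theorem, and both use the
Karpovsky--Milman form of the Sauer--Perles--Shelah lemma in addition.

The proof given here quotes none of these results. There are two
simplifications.

The first concerns the passage from $\cM(X)$ to $X$. If a measure follows an
itinerary with two thirds of its mass at each time, then some point follows it
at two thirds of the times. We make no attempt to recover exact independence
from this. The words that label a subcover must come within relative Hamming
distance $1/3$ of every itinerary, so there are exponentially many of them.
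The Banach space estimate, or the extraction of a smaller independence set, is
thereby replaced by the inequality $32 > 27$. The argument treats $\cM(X)$ and
all the spaces $\cM_n(X)$ at once.

The second concerns the passage from entropy to independence, which we reduce
to a single inequality (Lemma~\ref{halving}). The idea behind it, to follow
the branch on which the number of independence sets is halved, is due to Alon,
Hanneke, Holzman and Moran \cite[Theorem~12]{AHHM}, and the count
(\ref{split}) is the one in Pajor's form of the Sauer--Perles--Shelah lemma
\cite{Paj85}. Gao, Ma, Rong and Tran \cite[Section~3]{GMRT} have already used
this idea for a problem in dynamics. In \cite{AHHM,GMRT} it drives an
algorithm. Here a free exponent turns it into a direct induction.

The remaining steps are known, and we include their short proofs. The use of
independence sets, and their intersection after translation in order to handle
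products, follow Kerr and Li \cite{KL07}, \cite[Chapter~12]{KL16}. The open
sets of measures concentrated on a given open set and the lifting through
empirical measures come from \cite{BDV}, the latter in the shorter form used in
\cite{LW}. For the passage from measures to points, compare also
\cite[Section~4]{LW} and \cite{LL}.


\section{Preliminaries}

Put $\N_0 := \{0,1,2,\ldots\}$ and $[m] := \{j \in \N_0 : j < m\}$.
Logarithms have base $2$. For an integer $r \geq 1$, let $\cM_r(X)$ be the
image of the continuous map
$$
R_r : X^r \to \cM(X), \qquad
R_r(x_1,\ldots,x_r) := \frac{1}{r}(\delta_{x_1} + \cdots + \delta_{x_r}),
$$
and let $\cM_\infty(X) := \cM(X)$. Since
$\wt{T}R_r(x_1,\ldots,x_r) = R_r(Tx_1,\ldots,Tx_r)$, each $(\cM_n(X),\wt{T})$
with $1 \leq n \leq \infty$ is a TDS. Repeating points shows that
$\cM_p(X) \subset \cM_{pq}(X)$. In particular, every $\cM_n(X)$ contains all
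the point masses. We use two textbook properties of the weak$^*$ topology
\cite[Section~17.E]{Kec95}: the union of the $\cM_r(X)$ with $r$ finite is
dense in $\cM(X)$, and $\{\mu : \mu(V) > a\}$ is open for every open
$V \subset X$ and every real $a$.

Let $\cU = \{U_0,U_1\}$ be an open cover of $X$. For $Y \subset X$ and
$m \geq 0$, let $N_m(Y)$ be the least number of sets of the form
$$
U_w := \{x \in X : T^j x \in U_{w(j)} \text{ for all } j \in [m]\},
\qquad w : [m] \to \{0,1\},
$$
needed to cover $Y$. The {\em entropy of $T$ with respect to $\cU$} is
$$
h_{top}(T,\cU) := \lim_{m \to \infty} \frac{\log N_m(X)}{m}
                = \inf_{m \geq 1} \frac{\log N_m(X)}{m},
$$
where the two expressions agree by subadditivity. The cover is {\em standard}
if neither $U_0$ nor $U_1$ is dense, and $(X,T)$ has {\em UPE} if all its
standard covers have positive entropy.

Let $A_0,A_1,Y \subset X$. A finite set $J \subset \N_0$ is an
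{\em independence set for $(A_0,A_1)$ over $Y$} if for each
$\sigma : J \to \{0,1\}$ there is $x \in Y$ such that
$$
T^j x \in A_{\sigma(j)} \quad \text{for all } j \in J.
$$
Thus the empty set qualifies exactly when $Y \neq \varnothing$. We omit
``over $Y$'' when $Y = X$. Subsets of independence sets are independence sets.
For $t \geq 0$, the set $J$ is an independence set (over $X$) if and only if
$J + t$ is one, because $T^t$ maps $X$ onto $X$. We call $J$ a
{\em rough independence set for $(A_0,A_1)$} if for each
$\sigma : J \to \{0,1\}$ there is $x \in X$ such that
$T^j x \in A_{\sigma(j)}$ for at least $\frac{2}{3}|J|$ of the times $j \in J$.

Finally, for a finite set $F$ and real numbers $d,k \geq 0$, the binomial
theorem gives
\begin{equation}\label{binom}
\big|\{E \subset F : |E| \leq d\}\big|
  \leq \sum_{E \subset F} 2^{k(d-|E|)} = 2^{kd}\,(1+2^{-k})^{|F|}.
\end{equation}


\section{Proof of the Main Result}

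\begin{lemma}\label{halving}
Let $A_0,A_1$ be disjoint closed subsets of $X$, and define $N_m$ using the
cover by $U_0 := X \setminus A_1$ and $U_1 := X \setminus A_0$. Let $S_m(Y)$
be the number of subsets of $[m]$ that are independence sets for $(A_0,A_1)$
over $Y$. Then, for all $Y \subset X$, $m \geq 0$ and $k \geq 1$,
$$
N_m(Y) \leq S_m(Y)^k\,(1+2^{-k})^m.
$$
\end{lemma}

\begin{proof}
We use induction on $m$. For $m = 0$, both sides equal $1$ if
$Y \neq \varnothing$ and $0$ otherwise.

For the inductive step, put $s := S_{m+1}(Y)$ and $Y_i := Y \cap T^{-m}(A_i)$.
Let $\cI_i$ be the family of independence sets over $Y_i$ contained in $[m]$.
Every $J \in \cI_0 \cup \cI_1$ is an independence set over $Y$, and so is
$J \cup \{m\}$ when $J \in \cI_0 \cap \cI_1$. Hence
\begin{equation}\label{split}
S_m(Y_0) + S_m(Y_1) = |\cI_0 \cup \cI_1| + |\cI_0 \cap \cI_1| \leq s.
\end{equation}
By symmetry, we may assume that $S_m(Y_1) \leq s/2$. Clearly
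$S_m(Y \setminus Y_1) \leq s$. Since $T^m$ maps $Y \setminus Y_1$ into $U_0$
and $Y_1$ into $U_1$, the induction hypothesis gives
\begin{align*}
N_{m+1}(Y) &\leq N_m(Y \setminus Y_1) + N_m(Y_1)\\
  &\leq \big(s^k + (s/2)^k\big)(1+2^{-k})^m = s^k\,(1+2^{-k})^{m+1}. \qedhere
\end{align*}
\end{proof}

The equivalence of (a) and (b) below is a form of the characterization of UPE
in \cite{HY06,KL07}. Condition (c) is the one that $X$ inherits directly from
$\cM(X)$.

\begin{lemma}\label{criterion}
The following properties of a TDS $(X,T)$ are equivalent:
\begin{itemize}
\item[\rm (a)] $(X,T)$ has UPE;
\item[\rm (b)] for each pair $(V_0,V_1)$ of nonempty open subsets of $X$ there
  is $c > 0$ such that every finite $F \subset \N_0$ contains an independence
  set $J$ for $(V_0,V_1)$ with $|J| \geq c|F|$;
\item[\rm (c)] statement {\rm (b)} holds with rough independence sets in place
  of independence sets.
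\end{itemize}
\end{lemma}

\begin{proof}
(a) $\Rightarrow$ (b): Suppose first that we can pick distinct points in $V_0$
and $V_1$, and take disjoint closed neighborhoods $A_0 \subset V_0$ and
$A_1 \subset V_1$ of these points. The cover in Lemma~\ref{halving} is then
standard, so its entropy $h$ is positive. Fix $k \geq 1$ so large that
$(k+1)\log(1+2^{-k}) \leq h/2$.

Given $F$, choose $m \geq 1$ with $F \subset [m]$, and let $K$ be a largest
independence set for $(A_0,A_1)$ in $[m]$. By Lemma~\ref{halving} and
(\ref{binom}),
$$
2^{hm} \leq N_m(X) \leq \big(2^{k|K|}(1+2^{-k})^m\big)^k (1+2^{-k})^m
       \leq 2^{k^2|K| + hm/2}.
$$
Thus $|K| \geq hm/(2k^2)$. Counting the pairs in $F \times K$ according to
their difference, we get
$$
\sum_{|t| < m} |F \cap (K+t)| = |F|\,|K|.
$$
So one of the sets $J = F \cap (K+t)$ has at least
$|F||K|/(2m) \geq h|F|/(4k^2)$ elements. Being a translate of a subset of $K$,
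it is an independence set for $(A_0,A_1)$, and hence for $(V_0,V_1)$. We can
therefore take $c := h/(4k^2)$.

The only other case is $V_0 = V_1 = \{x\}$. It is trivial if $X = \{x\}$.
Otherwise, apply the first case to $(\{x\}, X \setminus \{x\})$, whose
independence sets are also independence sets for $(\{x\},\{x\})$.

\smallskip\noindent
(b) $\Rightarrow$ (c): This is immediate.

\smallskip\noindent
(c) $\Rightarrow$ (a): Let $\cU = \{U_0,U_1\}$ be a standard cover, and let
$c$ be given by (c) for the nonempty open sets
$V_i := X \setminus \ov{U_{1-i}}$. For $m \geq 1$, take a rough independence
set $J \subset [m]$ for $(V_0,V_1)$ with $|J| \geq cm$, and a set $W$ of
$N_m(X)$ words such that the sets $U_w$, $w \in W$, cover $X$.

Given $\sigma : J \to \{0,1\}$, choose $x$ with $T^j x \in V_{\sigma(j)}$ for
at least two thirds of the $j \in J$, and then choose $w \in W$ with
$x \in U_w$. At each of these times $T^j x \notin U_{1-\sigma(j)}$, which
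forces $w(j) = \sigma(j)$. So $E := \{j \in J : w(j) \neq \sigma(j)\}$ has at
most $|J|/3$ elements. The pair $(w,E)$ determines $\sigma$, and hence
(\ref{binom}) with $k = 1$ yields
$$
2^{|J|} \leq N_m(X)\, 2^{|J|/3}\, (3/2)^{|J|},
\quad \text{that is,} \quad
N_m(X) \geq (32/27)^{|J|/3}.
$$
It follows that $h_{top}(T,\cU) \geq \frac{c}{3}\log\frac{32}{27} > 0$.
\end{proof}

\begin{theorem}[Bernardes, Darji and Vermersch]\label{main}
Let $(X,T)$ be a TDS. Each of the following conditions implies the other two:
\begin{itemize}
\item[\rm (i)]   $(X,T)$ has UPE;
\item[\rm (ii)]  there is $n \in \{1,2,\ldots,\infty\}$ such that
                 $(\cM_n(X),\wt{T})$ has UPE;
\item[\rm (iii)] for all $n \in \{1,2,\ldots,\infty\}$, the system
                 $(\cM_n(X),\wt{T})$ has UPE.
\end{itemize}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i): Given nonempty open sets $V_0,V_1 \subset X$, the sets
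$$
\V_i := \{\mu \in \cM_n(X) : \mu(V_i) > 2/3\} \qquad (i = 0,1)
$$
are nonempty and open in $\cM_n(X)$. Let $J$ be an independence set for
$(\V_0,\V_1)$. For each $\sigma : J \to \{0,1\}$ there is $\mu$ with
$\wt{T}^j\mu \in \V_{\sigma(j)}$ for all $j \in J$, and then
$$
\int_X \big|\{j \in J : T^j x \in V_{\sigma(j)}\}\big| \, d\mu(x)
  = \sum_{j \in J} (\wt{T}^j\mu)(V_{\sigma(j)}) \geq \frac{2}{3}|J|.
$$
The integrand is at least its mean at some point, so $J$ is a rough
independence set for $(V_0,V_1)$. Thus property (b) for $(\cM_n(X),\wt{T})$
implies property (c) for $(X,T)$, and Lemma~\ref{criterion} gives (i).

\smallskip\noindent
(i) $\Rightarrow$ (iii): By Lemma~\ref{criterion}, it suffices to transfer
property (b) from $X$ to $\cM_n(X)$. Let $\V_0,\V_1$ be nonempty open subsets
of $\cM_n(X)$. If $n$ is finite, put $r := n$. If $n = \infty$, density gives
finite $p,q$ such that $\V_0$ meets $\cM_p(X)$ and $\V_1$ meets $\cM_q(X)$,
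and we put $r := pq$. In both cases $R_r^{-1}(\V_i)$ is nonempty and open in
$X^r$, so it contains a product $V_{i,1} \times \cdots \times V_{i,r}$ of
nonempty open sets. Let $c_l$ be the constant that (b) provides for the pair
$(V_{0,l},V_{1,l})$.

Given a finite $F \subset \N_0$, apply (b) $r$ times to obtain
$F = J_0 \supset J_1 \supset \cdots \supset J_r$, where $J_l$ is an
independence set for $(V_{0,l},V_{1,l})$ and $|J_l| \geq c_l|J_{l-1}|$. Then
$J_r$ is an independence set for all $r$ pairs. So for each
$\sigma : J_r \to \{0,1\}$ there are $x_1,\ldots,x_r \in X$ with
$T^j x_l \in V_{\sigma(j),l}$ for all $j \in J_r$ and all $l$, whence
$$
\wt{T}^j R_r(x_1,\ldots,x_r) = R_r(T^j x_1,\ldots,T^j x_r) \in \V_{\sigma(j)}
\qquad (j \in J_r).
$$
Thus $J_r \subset F$ is an independence set for $(\V_0,\V_1)$ with
$|J_r| \geq c_1 \cdots c_r\,|F|$, as required.

\smallskip\noindent
(iii) $\Rightarrow$ (ii): This is immediate.
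\end{proof}


\end{document}
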